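\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{Acorollary}[Atheorem]{Corollary}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cp}{C_{p^{\infty}}}
\newcommand{\SA}{\mathcal{S}(A)}
\newcommand{\CB}{\textsc{cb}}
\newcommand{\ovCB}{\overline{\textsc{cb}}}
\newcommand{\Div}{\textnormal{Div}}
\newcommand{\Crit}{\textnormal{cr}}
\newcommand{\Ncrit}{\textnormal{ncr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spaces of subgroups of abelian groups]
{A short classification of the spaces of subgroups of countable
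abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Cornulier, Guyot
and Pitsch which determines the space of subgroups of a countable
abelian group up to homeomorphism, together with the Cantor-Bendixson
rank of each of its points.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian group. Its subgroups form a closed subset $\SA$
of the product space $2^A$, and the induced topology is named after
Chabauty \cite{Cha50}. The space $\SA$ is Boolean (compact, Hausdorff
and totally disconnected), and it is metrizable when $A$ is countable.

Cornulier, Guyot and Pitsch \cite{CGP10} determined $\SA$ up to
homeomorphism for every countable $A$; see \cite{Cor11} for later work
on locally compact abelian groups. The purpose of this article is to
give a simpler proof of their theorem. All groups below are abelian.

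We first need some invariants. The torsion subgroup of a group $B$ is
written $T_B$, and its \emph{rank} is $r(B)=\dim_\Q(B\otimes\Q)$. The
group $B$ is \emph{minimax} if $B/Z$ is Artinian for some finitely
generated subgroup $Z$, called a \emph{lattice}. In that case $B/Z$ is
the direct sum of a finite group and finitely many quasi-cyclic groups
$\Cp=\Z[1/p]/\Z$, and the number $\ell_p(B)$ of summands $\Cp$ does not
depend on $Z$. Put
$$\tau_p(B)=\ell_p(T_B),\qquad \kappa_p(B)=\ell_p(B/T_B).$$
If $V$ is a set of primes, $\ell_V$ and $\kappa_V$ stand for the sums
over $p\in V$. Let $R_V$ be the ring of fractions with denominator
prime to every $p\in V$, let $U_V(B)$ be the common kernel of all
homomorphisms $B\to R_V$, and put\footnote{We index $\gamma$ as in
\cite[\S4]{CGP10}. The introduction of that paper indexes the same
number by the complement of $V$.} $\gamma_V(B)=r(B/U_V(B))$.

For a minimax group $A$, let $\Crit(A)$ be the set of \emph{critical}
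primes, those with $\ell_p(A)\ge2$, and let $\Ncrit(A)$ be the set of
all other primes. Define
$$h(A)=r(A)+\sum_p\ell_p(A),\qquad
\sigma(A)=\gamma_{\Crit(A)}(A)+\ell_{\Ncrit(A)}(A).$$
Let $n(A)$ be the number of subgroups of finite index in $T_A$. This is
also the number of subgroups of the finite group $T_A/\Div(A)$, where
$\Div(A)$ is the largest divisible subgroup of $A$.

On the topological side, $[n]$ is a discrete space with $n$ points and
$D=\N\cup\{\infty\}$ is a convergent sequence with its limit. The
\emph{dusty Cantor space} $W$ is a compact metrizable space made of a
Cantor set $K$ and a countable dense set of isolated points. One obtains
it by adding to the triadic Cantor set the midpoints of its gaps. Its
uniqueness is part of Proposition \ref{cells}.

\begin{Atheorem}[\cite{CGP10}; see Paragraph \ref{conclusion}]
\label{main}
Let $A$ be a countable abelian group. Then $\SA$ is homeomorphic to
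\begin{itemize}
\item[$(i)$] the Cantor set, if $A$ is not minimax;
\item[$(ii)$] $D^{h(A)}\times[n(A)]$, if $A$ is minimax with no critical
prime;
\item[$(iii)$] $D^{\sigma(A)}\times W$, if $A$ is minimax with a
critical prime.
\end{itemize}
\end{Atheorem}

No two of the spaces $K$, $D^m\times[n]$, $D^m\times W$ are homeomorphic
(Lemma \ref{distinct}), so this is a complete classification. As in
\cite{CGP10}, one recovers an older result.

\begin{Acorollary}[Boyer \cite{Boy56}]\label{boyer}
The abelian groups with countably many subgroups are exactly the minimax
groups with no critical prime.
\end{Acorollary}

The same proof locates each subgroup in $\SA$. For a space $X$, put
$X^{(0)}=X$ and obtain $X^{(k+1)}$ from $X^{(k)}$ by deleting its
isolated points. In all our spaces $X^{(k+1)}=X^{(k)}$ for some integer
$k$. The least such $k$ is the \emph{Cantor-Bendixson rank} of $X$, and
$X-X^{(k)}$ is the \emph{scattered part}. A point $y$ of the scattered
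part has rank $\CB(y)=\max\{j\mid y\in X^{(j)}\}$. The \emph{extended
rank} of any $x\in X$ is
$$\ovCB(x)=\inf_U\,\sup\{\CB(y)\mid y\in U,\ y\text{ in the scattered
part}\},$$
where $U$ runs over the neighbourhoods of $x$.

\begin{Atheorem}[\cite{CGP10}; see Paragraph \ref{conclusion}]
\label{position}
If $A$ is minimax, then $\SA$ has Cantor-Bendixson rank $\sigma(A)+1$.
A subgroup $S$ lies in the scattered part exactly when
$\ell_{\Crit(A)}(S)=\kappa_{\Crit(A)}(A/S)=0$, and every subgroup $S$
satisfies
$$\ovCB(S)=\gamma_{\Crit(A)}(A/S)+\ell_{\Ncrit(A)}(S)
+\kappa_{\Ncrit(A)}(A/S).$$
\end{Atheorem}

The proof in \cite{CGP10}, which is the only earlier one we know,
studies parallel, idle and strongly critical subgroups. It describes the
closures of commensurability classes, lowers several weight functions
one unit at a time, and uses $p$-adic projective lines to produce Cantor
sets. The space is then identified through theorems of
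Mazurkiewicz-Sierpi\'nski \cite{MS20}, Knaster-Reichbach \cite{KR53} and
Pierce \cite{Pie70}.

We need none of these steps. We attach to each subgroup a \emph{type} in
$\N\times\{0,1\}$ and check three local axioms. The main point is that,
to study $\SA$ near $S$, one may assume that
$$A=S\oplus T\oplus L,$$
with $S$ divisible Artinian, $T$ Artinian and $L$ torsion-free. Then the
single neighbourhood $\{H\mid H\cap T=0\}$ gives all the semi-continuity
we need, and the single formula \eqref{Hk} approximates $S$ by subgroups
of any smaller type, without induction. One back-and-forth argument
turns the axioms into a homeomorphism, with or without critical primes.

Several ingredients are borrowed. The invariants and the two expressions
in \eqref{ep} come from \cite{CGP10}. So do the ideas of dividing by a
lattice of $S$, of excluding elements of prime order, and of
approximating a torsion subgroup by the sum of a large part of it and a
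small torsion-free group \cite[\S\S3.2--3.3]{CGP10}. The results of
Section \ref{gen} are essentially in \cite{CGP07,CGP10}. Proposition
\ref{cells} is a special case of Pierce's uniqueness theorem for spaces
of finite type \cite[\S4]{Pie72}, and we prove it by Vaught's
back-and-forth method. Our type functions are instances of Ziegler's
good partitions \cite[Part II, \S1]{FZ80}, and our cells are the trim
sets of Apps \cite{App21}. The only results used without proof are
Brouwer's characterization of the Cantor set and the textbook facts of
Paragraph \ref{facts}.

\setcounter{tocdepth}{1}
\tableofcontents

Section \ref{top} states the axioms and shows that they determine the
topology. Section \ref{gen} collects facts on abelian groups and deals
with those that are not minimax. Section \ref{type} verifies the axioms
for $\SA$ and deduces the theorems.

\section{Topological preliminaries}\label{top}

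\subsection{Type functions and Cantor-Bendixson analysis}

Give $\N\times\{0,1\}$ the product order.

\begin{definition}
Let $X$ be a non-empty metrizable Boolean space. A map
$t=(d,\eps):X\to\N\times\{0,1\}$ is a \emph{type function} if, for every
$x\in X$,
\begin{itemize}
\item[(T1)] $t(y)\le t(x)$ for all $y$ in some neighbourhood of $x$;
\item[(T2)] for each $a<t(x)$, the point $x$ is a limit of points of
type $a$;
\item[(T3)] $x$ is isolated among the points of type $t(x)$ if and only
if $\eps(x)=0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{cb}
If $(d,\eps)$ is a type function on $X$, then the scattered part of $X$
is $\{\eps=0\}$, on which $\CB=d$. Moreover $\ovCB=d$ on all of $X$, and
$X$ has Cantor-Bendixson rank $1+\max d$.
\end{lemma}

\begin{proof}
Put $X_k=\{\eps=1\}\cup\{d\ge k\}$. A point of type $(k,0)$ is isolated
in $X_k$, by (T1) and (T3). No other point of $X_k$ is isolated in it:
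use (T3) if $\eps=1$, and (T2) if $d>k$. Hence $X^{(k)}=X_k$ for all
$k$. By (T1) and compactness $d$ is bounded, and the first assertion
follows. The others follow from (T1) and the fact that every
neighbourhood of $x$ contains a point of type $(d(x),0)$.
\end{proof}

\subsection{Characterization of the model spaces}

On $D^m$ and on $D^m\times W$, let $d$ count the coordinates in $D^m$
equal to $\infty$. Let $\eps=0$ on $D^m$, and let $\eps$ be the
indicator function of $D^m\times K$ on $D^m\times W$. These are type
functions. Indeed, points close enough to $x$ agree with $x$ in every
coordinate where $x$ has an isolated value. This gives (T1), and also
(T3) when $\eps(x)=0$. Approximating some of the other coordinates by
isolated values gives (T2). Moving the last coordinate inside $K$ gives
(T3) when $\eps(x)=1$.

\begin{definition}
In a space with a type function, a \emph{cell with centre $x$} is a
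clopen set $U\ni x$ on which $t\le t(x)$ and in which, if $\eps(x)=0$,
no point other than $x$ has type $t(x)$. The \emph{type} of $U$ is
$t(x)=\max_U t$.
\end{definition}

By (T1) and (T3), every point is the centre of a cell. Any clopen subset
of a cell which contains the centre is a cell with the same centre.

\begin{proposition}\label{cells}
Two cells of the same type, possibly in different spaces, are
homeomorphic. In particular, a cell of type $(m,0)$ is homeomorphic to
$D^m$, and a cell of type $(m,1)$ to $D^m\times W$.
\end{proposition}

\begin{proof}
Fix compatible metrics, and let $U,U'$ be cells of type $a$ with centres
$x,x'$.

Step 1: \emph{$U$ has finite partitions into arbitrarily small cells.}
By compactness, $U$ is a union of small cells $O_1,\dots,O_k$ with
distinct centres $x_1,\dots,x_k$. Choose disjoint clopen neighbourhoods
$N_i\subset O_i$ of the $x_i$, and add each remaining point of $U$ to
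$N_i$, where $O_i$ is the first cell containing it. The enlarged sets
$N_i$ are clopen and satisfy $x_i\in N_i\subset O_i$, so they are cells.

Step 2: \emph{if $U=U_1\sqcup\dots\sqcup U_k$ is a partition into cells
of types $a_1,\dots,a_k$, then $U'$ has a partition into cells of the
same types.} Say $x\in U_1$, so that $a_1=a$. For $i\ge2$, either
$a_i<a$, or $a_i=a$ and $\eps(x)=1$. By (T2) or (T3) at $x'$, the cell
$U'$ has infinitely many points of type $a_i$. So we can choose distinct
points of types $a_2,\dots,a_k$ in $U'-\{x'\}$, and then disjoint cells
$U'_2,\dots,U'_k\subset U'-\{x'\}$ centred at them. What is left of $U'$
is a cell $U'_1$ with centre $x'$.

Step 3. Begin by matching $U$ with $U'$. At stage $j\ge1$, in each
matched pair, cut one cell into cells of diameter at most $1/j$ by
Step~1, and cut the other into matching cells by Step~2. Apply Step~1 on
the side of $U$ for odd $j$, and on the side of $U'$ for even $j$. Given
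$y\in U$, the partners of the successive cells containing $y$ are nested
compact sets whose diameters tend to $0$, so they meet in one point
$f(y)$. The map $f:U\to U'$ sends each of the cells into its partner,
hence is continuous. The symmetric construction gives its inverse.

Finally, $D^m$ and $D^m\times W$ are themselves cells, of types $(m,0)$
and $(m,1)$.
\end{proof}

\begin{lemma}\label{distinct}
No two of the spaces $K$, $D^m\times[n]$, $D^m\times W$, where $m\ge0$
and $n\ge1$, are homeomorphic.
\end{lemma}

\begin{proof}
Only $K$ lacks isolated points, and only the spaces $D^m\times[n]$ are
countable. By Lemma \ref{cb}, the integer $m$ is the largest value of
$\CB$. In $D^m\times[n]$ this value is taken $n$ times.
\end{proof}

\section{Generalities}\label{gen}

\subsection{Standard facts}\label{facts}

We use the following.
\begin{itemize}
\item[(F1)] A group is Artinian if and only if it is a finite direct sum
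of finite cyclic and quasi-cyclic groups, if and only if it is a torsion
group with finitely many elements of prime order
\cite[Theorem 25.1]{Fuc}.
\item[(F2)] A divisible subgroup is a direct summand. So is the torsion
subgroup, when it is the direct sum of a divisible group and a finite
group \cite[Theorems 21.2 and 100.1]{Fuc}.
\end{itemize}
Subgroups and quotients of a minimax group $B$ are minimax: intersect or
project a lattice. By Schreier's refinement theorem, $\ell_p(B)$ is the
number of factors $\Cp$ in any finite series of $B$ with cyclic or
quasi-cyclic factors. Hence $\ell_p$ is additive:
$$\ell_p(B)=\ell_p(H)+\ell_p(B/H)\qquad\text{for all }H\le B.$$

\subsection{Isolated points}

\begin{proposition}\label{isolated}
If $\SA$ has an isolated point, then $A$ is minimax.
\end{proposition}

\begin{proof}
Suppose that $S$ is the only subgroup containing a finite set $E$ and
missing a finite set $F$. Then $S=\langle E\rangle$. Moreover every
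non-zero subgroup of $A/S$ meets the image of $F$, which is a finite set
of non-zero elements. So $A/S$ has no infinite cyclic subgroup, and has
only finitely many subgroups of prime order. By (F1) it is Artinian.
\end{proof}

\subsection{The invariant $\gamma$}

Let $V$ be a set of primes. Call a minimax group $G$ \emph{$V$-tame} if
it is torsion-free and $\ell_V(G)=0$.

\begin{lemma}\label{gamma}
If $B$ is minimax, then $\gamma_V(B)$ is the largest rank of a $V$-tame
quotient of $B$, and every smaller rank also occurs.
\end{lemma}

\begin{proof}
A minimax group $G$ is $V$-tame if and only if it embeds in some
$R_V^k$. Indeed, if $G\le R_V^k$, then $G/(G\cap\Z^k)$ is a torsion
group with no element of order $p\in V$, so $\ell_V(G)=0$. Conversely,
if $G$ is $V$-tame, we may assume $\Z^k\le G\le\Q^k$. The $V$-primary
part of $G/\Z^k$ has some finite order $m$, and then $mG\le R_V^k$.

Thus every $V$-tame quotient of $B$ is a quotient of $B/U_V(B)$. The
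latter is itself $V$-tame. To see this, take a homomorphism $B\to R_V^k$
($k$ arbitrary) whose image has maximal rank. Its kernel is $U_V(B)$,
since otherwise one more coordinate would raise the rank. Smaller ranks
are obtained by deleting coordinates one at a time.
\end{proof}

In particular $\gamma_V(B)=\gamma_V(B/T_B)$ and
$\gamma_V(B/H)\le\gamma_V(B)$. Also $\gamma_V(B)\le r(B)$, with equality
if $B/T_B$ is $V$-tame.

\section{The type function on $\SA$}\label{type}

Until Paragraph \ref{conclusion}, $A$ is a minimax group and
$V=\Crit(A)$. We write $\gamma$ for $\gamma_V$ and ``tame'' for
``$V$-tame''.

\subsection{Types and the local splitting}

For $H\le A$ and a prime $p$, put
\begin{equation}\label{ep}
e_p(H)=\ell_p(H)+\kappa_p(A/H)=\ell_p(A)-\tau_p(A/H).
\end{equation}
The two expressions agree by additivity, and $e_p(H)\in\{0,1\}$ when
$p\notin V$. Define $t(H)=(d(H),\eps(H))$ by
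$$d(H)=\gamma(A/H)+\sum_{p\notin V}e_p(H),\qquad
\eps(H)=\min\Big(1,\sum_{p\in V}e_p(H)\Big).$$

\begin{theorem}\label{key}
The map $t$ is a type function on $\SA$.
\end{theorem}

We fix $S\le A$ and check the axioms at $S$. By (F1), any lattice of $S$
has finite index in a lattice $Z$ of $S$ such that $S/Z$ is divisible.
The subgroups containing $Z$ form an open neighbourhood of $S$, which
$H\mapsto H/Z$ identifies with $\mathcal S(A/Z)$. This identification
preserves types, because $t(H)$ depends only on $A/H$ and on the numbers
$\ell_p(A)=\ell_p(A/Z)$. The axioms being local, we may assume $Z=0$.
Then (F2) gives
$$A=S\oplus T\oplus L,$$
with $S$ divisible Artinian, $T$ Artinian and $L$ torsion-free. For
every torsion subgroup $H$, and in particular for $H=S$, the quotient of
$A/H$ by its torsion is $L$. So
\begin{equation}\label{tors}
\gamma(A/H)=\gamma(L)=\gamma(A),\quad e_p(H)=\ell_p(H)+\ell_p(L)
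\qquad(H\text{ torsion}).
\end{equation}
We keep this setting in the next three lemmas, which together prove
Theorem \ref{key}.

\subsection{Semi-continuity}

\begin{lemma}
Axiom \textup{(T1)} holds at $S$. If $\eps(S)=0$, then $S$ is isolated
among the subgroups of its type.
\end{lemma}

\begin{proof}
Since $T$ has finitely many elements of prime order, the subgroups $H$
with $H\cap T=0$ form a neighbourhood of $S$. For such an $H$, the group
$T$ embeds in $A/H$, so $\tau_p(A/H)\ge\ell_p(T)=\tau_p(A/S)$. Therefore
\begin{equation}\label{usc}
e_p(H)\le e_p(S)\ \text{ for all }p,\qquad
\gamma(A/H)\le\gamma(A)=\gamma(A/S),
\end{equation}
and $t(H)\le t(S)$.

Suppose moreover that $\eps(S)=0$ and $t(H)=t(S)$. Then equality holds
throughout \eqref{usc}, and $L$ is tame by \eqref{tors}. Hence
$$r(A/H)\ge\gamma(A/H)=\gamma(L)=r(A),$$
so $H$ is torsion. Now \eqref{tors} gives $\ell_p(H)=\ell_p(S)$ for all
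$p$. Let $C\simeq\Cp$ be a summand of $S$. As $\eps(S)=0$, the prime $p$
is not critical. So $C$ is the only copy of $\Cp$ in $A$, since a second
one would give $\ell_p(A/C)\ge1$. The Artinian group $H$ has
$\ell_p(H)=1$, so it contains a copy of $\Cp$, which must be $C$. Thus
$S\le H\le S\oplus T$, and $H\cap T=0$ forces $H=S$.
\end{proof}

\subsection{Approximation}

We write $B[k]=\{x\in B\mid kx=0\}$. If $\pi$ is a set of primes,
$B_\pi$ denotes the $\pi$-primary part of a torsion group $B$.

Choose a set of primes $\pi$ and a subgroup $P\le L$ with $L/P$ tame.
Take a lattice $\Lambda$ of $P$, define $M\le P$ by
$M/\Lambda=(P/\Lambda)_\pi$, and put
\begin{equation}\label{Hk}
H_k=\big(S_\pi+S[k!]\big)\oplus k!\,M\qquad(k\ge1).
\end{equation}
As $L$ is torsion-free, $\bigcap_k k!L$ is a $\Q$-vector space. It is
zero because $\Q$ is not minimax. So $H_k$ lies between $S[k!]$, which
increases to $S$, and $S\oplus k!L$, which decreases to $S$. Hence
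$H_k\to S$.

The group $(S\oplus T\oplus P)/H_k$ is torsion, so the quotient of
$A/H_k$ by its torsion is the tame group $L/P$. Since $S[k!]$ is finite
and $k!M\simeq M$, the number $\ell_p(H_k)$ equals $\ell_p(S)+\ell_p(P)$
for $p\in\pi$, and $0$ for $p\notin\pi$. Consequently
\begin{equation}\label{typeHk}
\gamma(A/H_k)=r(L/P),\qquad
e_p(H_k)=\begin{cases}e_p(S)&\text{if }p\in\pi,\\
\ell_p(L/P)&\text{if }p\notin\pi.\end{cases}
\end{equation}

\begin{lemma}
Axiom \textup{(T2)} holds at $S$.
\end{lemma}

\begin{proof}
Let $(j,\delta)\le t(S)$. We choose $\pi$ and $P$ so that every $H_k$
has type $(j,\delta)$. Put all critical primes in $\pi$ if $\delta=1$,
and none if $\delta=0$. Since $L/P$ is tame, \eqref{typeHk} gives
$\eps(H_k)=\delta$.

Let $s$ be the number of non-critical primes with $e_p(S)=1$, so that
$j\le d(S)=\gamma(L)+s$.
\begin{itemize}
\item If $j\ge s$, put all non-critical primes in $\pi$, and take $L/P$
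tame of rank $j-s$ (Lemma \ref{gamma}).
\item If $j<s$, let $\pi-V$ consist of $j$ of these $s$ primes, and take
$P=L$.
\end{itemize}
In both cases \eqref{typeHk} gives $d(H_k)=j$.
\end{proof}

\subsection{Condensation}

\begin{lemma}
If $\eps(S)=1$, then $S$ is a limit of subgroups $H_k\ne S$ of type
$t(S)$.
\end{lemma}

\begin{proof}
By \eqref{tors}, some critical prime $p$ has $\ell_p(S)+\ell_p(L)\ge1$.

Case 1: $\ell_p(L)\ge1$. Take $L/P$ tame of rank $\gamma(L)$. Then
$P\neq0$, as $L$ is not tame. With $\pi$ the set of all primes,
\eqref{Hk} reads $H_k=S\oplus k!P\ne S$, and $t(H_k)=t(S)$ by
\eqref{typeHk}.

Case 2: $\ell_p(S)\ge2$. Write $S=S'\oplus C$ with $C\simeq\Cp$. The
proper subgroups $H_k=S'\oplus C[p^k]$ increase to $S$. By \eqref{tors},
$d(H_k)=d(S)$ and $e_p(H_k)\ge1$, so $t(H_k)=t(S)$.

Case 3: $\ell_p(L)=0$ and $\ell_p(S)=1$. As $p$ is critical, $T$
contains a copy of $\Cp$. Let $\varphi$ be an endomorphism of $A$ which
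maps $S$ onto this copy and vanishes on $T\oplus L$. Since
$\varphi^2=0$, the map $\alpha_k=\mathrm{id}+p^k\varphi$ is an
automorphism, so $H_k=\alpha_k(S)$ has type $t(S)$. We have $H_k\ne S$,
because $p^k\varphi(S)$ is a non-zero subgroup of $T$. Each element of
$A$ is fixed by $\alpha_k$ for large $k$, so $H_k\to S$.
\end{proof}

This completes the proof of Theorem \ref{key}.

\subsection{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorems \ref{main} and \ref{position}]
By Brouwer's theorem \cite[Theorem 7.4]{Kec95}, a non-empty metrizable
Boolean space without isolated points is a Cantor set. So Proposition
\ref{isolated} gives Theorem \ref{main}$(i)$.

Let $A$ be minimax. Every $H\le A$ satisfies
$$e_p(H)\le\ell_p(A)=e_p(T_A),\qquad
\gamma(A/H)\le\gamma(A)=\gamma(A/T_A).$$
So $t(T_A)$ is the greatest type, and $d(T_A)=\sigma(A)$. Theorem
\ref{position} now follows from Theorem \ref{key} and Lemma \ref{cb}.

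If $A$ has a critical prime, then $\eps(T_A)=1$. The whole space $\SA$
is then a cell of type $(\sigma(A),1)$ with centre $T_A$, and
Proposition \ref{cells} gives $(iii)$.

If $A$ has no critical prime, then $\eps=0$ and $\gamma=r$, so
$$d(H)=h(A)-r(H)-\sum_p\tau_p(A/H).$$
This equals $h(A)$ exactly when $H$ is one of the $n(A)$ subgroups of
finite index in $T_A$. Partition $\SA$ into $n(A)$ clopen sets, each
containing one of them. These sets are cells of type $(h(A),0)$, and
Proposition \ref{cells} gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{boyer}]
A non-empty countable compact Hausdorff space has an isolated point. So
if $\SA$ is countable, then $A$ is minimax by Proposition
\ref{isolated}. Minimax groups are countable, and Theorem \ref{main}
applies to them.
\end{proof}

\subsection{Example: a mixed group}

Let $A=S\oplus\Z[1/6]\oplus\Z$ with $S=C_{2^\infty}$. Then $V=\{2\}$,
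$\gamma(A)=1$ and $\ell_3(A)=1$, so $\SA$ is homeomorphic to
$D^2\times W$. The subgroup $S$ has type $(2,1)$, and \eqref{Hk}
approximates it by subgroups of all six types:
$$\begin{array}{c|l|l}
 &\eps=1&\eps=0\\ \hline
d=2&S\oplus k!(\Z[1/6]\oplus0)&S[k!]\oplus k!(\Z[1/3]\oplus0)\\
d=1&S\oplus k!(\Z[1/6]\oplus\Z)&S[k!]\oplus k!(\Z[1/3]\oplus\Z)\\
d=0&S\oplus k!(\Z[1/2]\oplus\Z)&S[k!]\oplus k!(\Z\oplus\Z)
\end{array}$$

\end{document}
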